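\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\econ}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\title{Homogeneous Economies are Half Optimal: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller with one item can recruit $n$ bidders, each from a population of her
choice. How much revenue does she lose by taking all of them from the same
population? Ban, Cohen, Dobzinski and Ashlagi showed that some single
population always yields a $\frac12(1-\frac1e)$-fraction of the revenue of the
best mix.

We give a short proof of this theorem that uses only simulation and linearity
of expectation. The proof also raises the fraction to
$\frac{n}{2n-1}>\frac12$, which is the best possible for every $n$. We then show
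that posting a single price already gives the same guarantee.
\end{abstract}

\section{Introduction}

The revenue of an auction depends on who takes part in it as well as on its
rules. The classic illustration is the theorem of Bulow and Klemperer
\cite{BK96}: with i.i.d.\ regular values, one more bidder is worth at least as
much as an optimally designed auction. Ban, Cohen, Dobzinski and Ashlagi
\cite{BCDA21} fix the number of bidders and ask how much it is worth to choose
the mix of populations that they come from.

Their model is as follows. Let $D=\{\D_1,\ldots,\D_n\}$ be a set of
distributions over the non-negative reals. An \emph{economy} $\econ$ has $n$
bidders with independent values, each distributed according to a member of $D$.
It is \emph{homogeneous} if all bidders have the same distribution. Write
$\R_\econ$ for the optimal expected revenue from selling one item in $\econ$,
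and call $\max_\econ \R_\econ$ the \emph{ideal revenue}. The main theorem of
\cite{BCDA21} states that some homogeneous economy has optimal revenue at least
$\frac12(1-\frac1e)\approx0.316$ times the ideal revenue. We prove it with a
larger constant:

\vspace{0.1in}\noindent\textbf{Theorem: }For every $D$, the optimal revenue of
some homogeneous economy is at least an $\frac{n}{2n-1}$-fraction of the ideal
revenue.

\vspace{0.1in}\noindent
The constant matches the impossibility result of \cite{BCDA21}, which we recall
in Appendix~\ref{app:tight}. The worst-case ratio is therefore exactly
$\frac{n}{2n-1}$.

The original proof splits the values into low and high at a quantile threshold
and treats two cases. The second case requires a truncated economy, Myerson's
description of the optimal single-bidder auction \cite{M81}, and a concavity
estimate. Our proof needs none of these. We take the deal that bidder $i$ gets
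in the mixed economy and offer it to $n$ copies of bidder $i$, one at a time,
until the item is sold. This gives one linear inequality for each $i$, and the
theorem is the sum of these inequalities.

Ban et al.\ also point out that their guarantee is achieved by a second price
auction with a reserve. The same count recovers this feature, again with the
optimal constant:

\vspace{0.1in}\noindent\textbf{Theorem: }For every $D$, the supremum of the
revenues obtained by posting one price in a homogeneous economy is at least an
$\frac{n}{2n-1}$-fraction of the ideal revenue.

\vspace{0.1in}\noindent
The tools that we use have appeared before. Alaei \cite{A14} turns an auction
into single-bidder mechanisms by simulating the other bidders, keeps only the
constraint on the sum of the winning probabilities, and serves the bidders in
sequence; see also \cite{CHMS10,Y11}. There each mechanism is offered to the
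bidder it came from, whereas we offer one of them to everybody. Bounding the
probability that a bidder is skipped by the probability of a sale is a standard
step in proofs of the prophet inequality \cite{SC84,KW12}.

The closest quantitative result is due to D\"utting, Fischer and Klimm
\cite{DFK16}. Using Bernstein polynomials, they show that for $k$ items and $n$
i.i.d.\ bidders the gap between the optimal auction and a static price is at
most $2-\frac kn$, and that this is tight. Their bound for $k=1$ is the special
case of our second theorem in which all distributions in $D$ coincide. Schlom
\cite{S25} obtains related bounds by concavification. These two papers compare
mechanisms within one i.i.d.\ market, while here the benchmark is a different,
mixed market. Evaluating a candidate by a team of its independent copies is
also the idea behind the replication scores of Sekar, Vojnovic and Yun
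\cite{SVY21}. We are not aware of an earlier proof of the main theorem of
\cite{BCDA21} other than the original one. That paper also has results in which
the benchmark is the revenue of a second price auction, and we do not revisit
them.

\section{Sequential Auctions in Homogeneous Economies}\label{sec:main}

An \emph{auction} is a possibly randomized mechanism that is Bayesian incentive
compatible and interim individually rational, with non-negative payments, and
$\R_\econ$ is the supremum of the expected revenues of the auctions for
$\econ$.\footnote{The proof of Theorem~\ref{thm:main} also works under the
other usual conventions. The auction $A_i$ below inherits dominant-strategy
truthfulness and ex-post individual rationality from $A$. If $A$ is moreover
deterministic, then $A_i$ is a lottery over deterministic auctions with these
properties, so its revenue is still at most $R$. If payments may be negative,
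note that~\eqref{eq:key} is trivial when $r_i<0$.}
The distributions are arbitrary: they may be irregular or unbounded, and may
have atoms. This section contains the entire proof of the main theorem.

\begin{theorem}\label{thm:main}
For every set of distributions $D=\{\D_1,\ldots,\D_n\}$ there is a homogeneous
economy whose optimal revenue is at least
$\frac{n}{2n-1}\cdot\max_\econ\R_\econ$.
\end{theorem}

\begin{proof}
Let $R$ be the largest optimal revenue of a homogeneous economy; we may assume
that it is finite. Fix any economy $\econ$ and any auction $A$ for it. Let
$r_i$ be the expected payment of bidder $i$ in $A$, and let $q_i$ be the
probability that he wins. There is one item, so $\sum_i q_i\le1$.

For each $i$, consider the homogeneous economy of $n$ independent copies of
bidder $i$, and run the following auction $A_i$ in it.
\begin{quote}
Visit the copies in a fixed order, as long as the item is unsold. At each visit
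run $A$ afresh, with the bid of the visited copy in position $i$, and with
newly simulated values, distributed as in $\econ$, in the other positions. The
copy pays what position $i$ is charged, and receives the item if position $i$
wins. Copies that are not visited pay nothing.
\end{quote}
Whether a copy is visited does not depend on his value or his bid, and once
visited he faces exactly what bidder $i$ faces in $A$. Hence $A_i$ is incentive
compatible and individually rational. For the same reason, if $m$ denotes the
expected number of visits, then $A_i$ has revenue $mr_i\le R$ and sells the
item with probability $mq_i$.

The first copy is always visited, and each of the other $n-1$ is skipped only
if the item is sold. Counting the visited and the skipped copies gives
\begin{equation}\label{eq:count}
  n\;\le\; m+(n-1)\,mq_i .
\end{equation}
Multiplying by $r_i$ and using $mr_i\le R$, we get
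\begin{equation}\label{eq:key}
  n\,r_i\;\le\; R\,\bigl(1+(n-1)\,q_i\bigr).
\end{equation}
Summing over $i$ and using $\sum_i q_i\le1$, we get
$n\sum_i r_i\le(2n-1)R$. Since $\sum_i r_i$ is the revenue of an arbitrary
auction in an arbitrary economy, the theorem follows.
\end{proof}

\section{Posted Prices in Homogeneous Economies}\label{sec:price}

We next show that the simulation can be replaced by a fixed price. Offering a
price $p$ to $n$ bidders with values drawn from $\D$, until one of them
accepts, yields revenue $p\cdot(1-\Pr_{X\sim\D}[X<p]^n)$. Let $P$ be the
supremum of this quantity over $\D\in D$ and $p\ge0$.

\begin{theorem}\label{thm:price}
For every set of distributions $D=\{\D_1,\ldots,\D_n\}$ we have
$P\ge\frac{n}{2n-1}\cdot\max_\econ\R_\econ$.
\end{theorem}

A second price auction with reserve $p$ earns at least as much as the posted
price $p$. Since $\frac{n}{2n-1}>\frac12$, it follows that whenever the ideal
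revenue is finite, such an auction earns at least half of it in some
homogeneous economy.

Fix $\econ$, $A$, $r_i$ and $q_i$ as in Section~\ref{sec:main}, and let $X$ be
the value of bidder $i$. We use the standard fact, going back to Myerson
\cite{M81}, that a bidder in a truthful auction effectively faces a random
price. For completeness, Appendix~\ref{app:missing} proves it for arbitrary
distributions.

\begin{claim}\label{clm:lottery}
There are measurable functions $p,q:[0,1)\to[0,\infty)$ such that
$q(u)\le\Pr[X\ge p(u)]$ for all $u$, and
$$
  q_i=\int_0^1 q(u)\,du,\qquad r_i\le\int_0^1 p(u)\,q(u)\,du .
$$
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:price}]
We may assume that $P$ is finite. Offer a price $p$ to $n$ copies of bidder $i$
in turn, and let $q=\Pr[X\ge p]$. If $m$ is the expected number of offers, then
the revenue is $mpq\le P$, and~\eqref{eq:count} holds with $q$ in place of
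$q_i$. Multiplying it by $pq$ gives
$$
  n\,pq\;\le\;P\,\bigl(1+(n-1)\,q\bigr).
$$
Both sides are affine in $q$, and the inequality is also true at $q=0$. It
therefore holds for every $q$ between $0$ and $\Pr[X\ge p]$, and in particular
for each pair $(p(u),q(u))$ of Claim~\ref{clm:lottery}. Integrating over $u$
gives~\eqref{eq:key} with $P$ in place of $R$, and we sum over $i$ as before.
\end{proof}

\appendix

\section{A Matching Impossibility Result}\label{app:tight}

The following example, taken from the introduction of \cite{BCDA21}, shows that
the constant $\frac{n}{2n-1}$ cannot be improved. (Their appendix gives an
example with regular distributions for $n>2$.) There is nothing to show for
$n=1$, so let $n\ge2$.

Let $\D_1$ be the constant $1$. Let $\D_2$ equal $\frac1{n\eps}$ with
probability $\eps$ and $0$ otherwise. Let any remaining members of $D$ be
constants smaller than $1$. In every homogeneous economy the expected highest
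value is at most $1$, and hence so is the revenue.

Now take $n-1$ bidders from $\D_2$ and one bidder from $\D_1$. Offer the price
$\frac1{n\eps}$ to each of the former in turn, and if all decline, sell to the
latter at price $1$. The revenue is
$$
  \frac{1-(1-\eps)^{n-1}}{n\eps}+(1-\eps)^{n-1},
$$
which tends to $\frac{n-1}{n}+1=\frac{2n-1}{n}$ as $\eps\to0$.

\section{A Deferred Proof}\label{app:missing}

\begin{proof}[Proof of Claim~\ref{clm:lottery}]
Let $S\subseteq[0,\infty)$ be the set of possible values of bidder $i$. For
$v\in S$, let $x(v)$ and $t(v)$ be his winning probability and expected payment
when he bids $v$. For $u\in[0,1)$ define
$$
  q(u)=\Pr[x(X)>u],\qquad p(u)=\inf\{v\in S: x(v)>u\},
$$
with $p(u)=0$ if the set is empty. Then $q(u)\le\Pr[X\ge p(u)]$ and
$\int_0^1q(u)\,du=\mathbb{E}[x(X)]=q_i$.

To bound the payment, define for $z\ge0$
$$
  W(z)=\max\Bigl\{0,\;\sup_{w\in S}\bigl(z\,x(w)-t(w)\bigr)\Bigr\}.
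$$
This function is convex, non-decreasing and $1$-Lipschitz, and $W(0)=0$. By
incentive compatibility and individual rationality, $W(w)=w\,x(w)-t(w)$ for
every $w\in S$. Hence $x(w)$ is a subgradient of $W$ at $w$, and the right
derivative satisfies $W'(z)\ge x(w)$ for all $z\ge w$.

Fix $v\in S$ and $u\in[0,x(v))$, so that $p(u)\le v$. If $p(u)<z$, then some
$w\in S$ with $w<z$ has $x(w)>u$, and so $u<W'(z)$. Thus the set of
$u\in[0,x(v))$ with $p(u)<z$ has measure at most $W'(z)$, and
$$
  v\,x(v)-t(v)=\int_0^v W'(z)\,dz
  \;\ge\;\int_0^v\!\int_0^{x(v)}\mathbf{1}[p(u)<z]\,du\,dz
  =\int_0^{x(v)}\bigl(v-p(u)\bigr)\,du .
$$
That is, $t(v)\le\int_0^{x(v)}p(u)\,du$. Taking the expectation over $v=X$
gives $r_i\le\int_0^1p(u)\,q(u)\,du$.
\end{proof}

\end{document}
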